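\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Dem}{\noindent{\sc Proof:\ \ }}
\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\vspace{0.4cm}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ord}{\operatorname{ord}}

\title{The Number of Moduli of Curves in $n$-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center} 2020 Mathematics Subject Classification: 14H20 (primary), 14E18, 32S10, 58K40 (secondary)\end{center}

\begin{center} keywords: space curves, analytic classification, Zariski's moduli problem.\end{center}

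\begin{abstract}
We study the dimension of the generic component in Zariski's moduli problem for germs of curves in $\CC^n$, $n\geq 3$. For every divisor $E$ over the origin we give an exact formula for curves with $r$ branches meeting $E$ with multiplicity $m$, valid for all but finitely many pairs $(r,m)$. When the branches have arbitrary divisors and multiplicities, we determine the dimension with an error at most the multiplicity of the curve. We also extend, with no exceptions, Granger's formula to ordinary points in any dimension and Zariski's formula to the general branch of given multiplicity in $\CC^3$.
\end{abstract}

\section{Introduction}

Two germs of reduced curves in $(\CC^n,0)$ are \textit{analytically equivalent} when a local analytic diffeomorphism takes one to the other. Fixing the way in which the branches meet the exceptional divisors of a modification of $\CC^n$ leaves, in general, continuous families of analytic classes. The number of parameters on which the class of a general curve depends is the \textit{number of moduli}, or the dimension of the \textit{generic component} of the moduli space. It is the local counterpart of Riemann's $3g-3$, and its computation is one of the main questions of Zariski's course \cite{Zariski}.

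For plane curves the question has a long history. After the examples of Ebey (1965, see \cite{Ebey}), Zariski proved in 1973 that the general branch of multiplicity $m\geq 3$ has $\lfloor (m-3)^2/4\rfloor$ moduli. Delorme (1978, see \cite{Delorme}) treated all branches with one Puiseux pair. Granger (1979, see \cite{Granger}) found $\lfloor (r-2)^2/4\rfloor$ moduli for $r$ smooth transversal branches. The equisingularity classes of quasi-homogeneous curves were studied by Brian\c{c}on, Granger and Maisonobe (1988, see \cite{BGM}) and by Genzmer and Paul (2016, see \cite{GenzmerPaul}). Genzmer obtained a formula for every plane branch (2022, see \cite{Genzmer1}, and also \cite{FortunyRibon}) and then an algorithm for every reduced plane curve (2024, see \cite{Genzmer3}). Normal forms were given by Hefez and Hernandes for branches \cite{HefezHern}, and by Hernandes and Rodrigues Hernandes for reduced plane curves \cite{HR}. The last paper, which is our starting point, ends by counting the moduli in two families with many equisingular branches.

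Less is known outside the plane. Simple parameterized curves were classified by Gibson and Hobbs (1993, see \cite{GibsonHobbs}) and by Stevens (2015, see \cite{Stevens}), among others. In 2026, Greuel, Mehmood and Pfister considered unimodal space curves \cite{GMP}, and Hernandes, Rocha and Rodrigues Hernandes gave elimination criteria for branches in any dimension \cite{HRR}. We know of no analogue for $n\geq 3$ of the above dimension formulas. The method of \cite{Genzmer1,Genzmer3} rests on the freeness of the module of vector fields tangent to a plane curve, which is lost in higher dimension.

The purpose of this work is to provide such formulas. Let $E$ be any prime divisor over the origin of $\CC^n$, $n\geq 3$. It filters the vector fields vanishing at the origin. Let $v_l$ be the dimension of the $l$-th graded piece and $e_l$ that of its radial part. We prove that a general curve with $r$ branches, each meeting $E$ with multiplicity $m$, has exactly
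\begin{equation}\label{intro}
\max_{k\geq 0}\left\{(n-1)rmk-\sum_{l=0}^{k-1}v_l+\big(e_{k-1}-r(m-1)\big)_+\right\}
\end{equation}
moduli, for all but finitely many pairs $(r,m)$. Here $x_+=\max\{x,0\}$. No hypothesis is made on $E$; in particular, its graded algebra need not be finitely generated. For a monomial divisor, $v_l$ and $e_l$ are numbers of monomials.

Our strategy is to study the normal components of the vector fields along a general curve. We degenerate this linear map so that the slope of the curve becomes independent of the coefficients of the fields. The generic rank is then found by differentiating with respect to the slope.

In Section 2 we define the classes of curves and describe their tangent spaces. In Section 3 we allow every branch its own divisor and multiplicity, and we determine the number of moduli up to the multiplicity of the curve (Theorem \ref{approx}). The estimate is completely explicit when the orders of the coordinates on the branches are prescribed (Proposition \ref{monomial}). Section 4 collects the facts on initial forms and generic ranks that we need.

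The main result, formula (\ref{intro}), is Theorem \ref{main} in Section 5. It implies that the quotient of the number of moduli by the delta invariant has a limit depending only on $n$ (Corollary \ref{ratio}).

In Section 6 we make the formula explicit for monomial divisors. We show that it has no exceptions for ordinary points in any dimension (Theorem \ref{ordinary}), nor for the general branch of given multiplicity in $\CC^3$ (Theorem \ref{space}). For an arbitrary $E$ we do not know whether exceptional pairs $(r,m)$ with a different answer occur, and for several distinct divisors we obtain only the estimate of Section 3.

\section{Classes of curves and tangent spaces}

Let $n\geq 2$, let $\OO=\CC\{x_1,\ldots,x_n\}$ with maximal ideal $\mathcal{M}$, and let $\Theta=\bigoplus_j\mathcal{M}\,\partial_{x_j}$ be the module of vector fields vanishing at the origin. We put $\Ob=\bigoplus_{i=1}^r\CC\{t_i\}$, $t=(t_1,\ldots,t_r)$ and $\theta=t\frac{d}{dt}$. For $c\in\mathbb{Z}^r$ we write $t^c=(t_1^{c_1},\ldots,t_r^{c_r})$ and $|c|=\sum c_i$. An integer exponent $c$ stands for $(c,\ldots,c)$.

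A reduced curve with $r$ branches is given by a multigerm $\varphi\in(t\Ob)^n$. Up to the order of the branches, analytic equivalence is equivalence under the group $\mathcal{A}$ of changes of parameters and coordinates. The ring $\varphi^*\OO$ contains $t^c\Ob$ for large $c$, the multigerm is finitely determined, and the tangent space to its orbit is
$$T\mathcal{A}(\varphi)=\varphi^*\Theta+\Ob\cdot\theta\varphi .$$

By a \textit{divisor over the origin} we mean a prime divisor $E$ on a smooth variety $X$, with a projective birational morphism $\pi:X\to\CC^n$ such that $\pi(E)=\{0\}$. We choose rational functions $z,y_1,\ldots,y_{n-1}$ that give local coordinates on $X$ at the points of a dense open set $E^\circ\subseteq E$, with $E=\{z=0\}$ and $y_j\neq 0$ there. We will shrink $E^\circ$ when convenient.

\begin{definition}
A branch has {\bf type} $(E,m)$ if it is $\pi\circ\gamma$ for an arc $\gamma$ with $\gamma(0)\in E^\circ$ and $\ord_t(z\circ\gamma)=m\geq 1$. A {\bf class} $\Sigma$ is the set of multigerms whose $i$-th branch has a given type $(E_i,m_i)$, for $1\leq i\leq r$. If all the types equal $(E,m)$ we write $\Sigma=\Sigma(E;r,m)$.
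\end{definition}

Thus each branch ranges over a dense part of a divisorial set of arcs in the sense of \cite{ELM}. The divisors $E_i$ are fixed; we do not count their own moduli.

A member of $\Sigma$ is \textit{general} if the Taylor coefficients of its arcs avoid countably many proper algebraic conditions, namely those that lower the ranks of the matrices considered below. It parameterizes a reduced curve, whose branches have multiplicities $\mu_i=m_i\ord_{E_i}(\mathcal{M})$. We put $\mu=(\mu_1,\ldots,\mu_r)$.

The \textit{number of moduli} $\dim\MM(\Sigma)$ is the codimension of the orbit of a general member in $\mathcal{A}\cdot\Sigma$, computed in a jet space of sufficiently high order. The variations of the arcs $\gamma$ span the free $\Ob$-module $T\subseteq t^{\mu}\Ob^n$ generated, on each branch, by the images of $z\partial_z,\partial_{y_1},\ldots,\partial_{y_{n-1}}$. By generic smoothness, the tangent space to $\mathcal{A}\cdot\Sigma$ at a general $\varphi$ is $T+T\mathcal{A}(\varphi)$. Hence
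$$\dim\MM(\Sigma)=\dim_\CC\frac{T}{(T\cap\varphi^*\Theta)+\Ob\cdot\theta\varphi}.$$

Choose the parameters so that $z=t^m$ on each branch, omitting the index $i$. Along $\varphi$, a field $\xi=az\partial_z+\sum b_j\partial_{y_j}\in\Theta$ decomposes as
\begin{equation}\label{normal}
\varphi^*\xi=\frac{a}{m}\,\theta\varphi+\sum_{j=1}^{n-1}\Phi_j(\xi)\,\partial_{y_j},\qquad \Phi(\xi):=b-\frac{a}{m}\,\theta y\in\Ob[t^{-1}]^{n-1}.
\end{equation}
We call $\Phi(\xi)$ the \textit{normal component} of $\xi$. The map $\Phi$ is $\OO$-linear, and the same formula identifies $T/\Ob\,\theta\varphi$ with $N:=\Ob^{n-1}$.

If $\Phi(\xi)\in N$, then (\ref{normal}) gives $a\,\theta\varphi\in t^\mu\Ob^n$. So $a\in\Ob$ and $\varphi^*\xi\in T$. We conclude that
\begin{equation}\label{dimension}
\dim\MM(\Sigma)=\dim_\CC\frac{N}{N\cap\Phi(\Theta)}\qquad\mbox{for general }\varphi\in\Sigma .
\end{equation}

\section{Variation of the curve}

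The following classical remark will be used several times. It is proved by extending a vector of the kernel to a local section of the bundle of kernels and differentiating.

\begin{lemma}\label{variation}
Consider a holomorphic family of linear maps between finite dimensional vector spaces. At a point where the rank is the greatest in the family, every derivative of the family sends the kernel into the image.
\end{lemma}

We combine it with a simple observation. Let $I$ be a vector subspace of $\Ob^k$ containing $t^c\Ob^k$ for some $c\in\mathbb{N}^r$. Then there is a least such $c$, which we call the \textit{conductor} of $I$. If $f\in\Ob$ and $f\Ob^k\subseteq I$, then $f\in t^c\Ob$.

Genzmer bounded from below the multiplicity of a vector field tangent to a generic plane curve by deforming the curve (see \cite{Genzmer1,Genzmer2}). The next result applies this idea in any dimension. For a general $\varphi\in\Sigma$ and $c\in\mathbb{N}^r$ put
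$$H(c)=\dim_\CC\frac{\varphi^*\Theta\cap T}{\varphi^*\Theta\cap t^cT},\qquad D(\Sigma)=\max_{c\in\mathbb{N}^r}\{(n-1)|c|-H(c)\}.$$

\begin{theorem}\label{approx}
For every class $\Sigma$ of curves in $(\CC^n,0)$ we have
$$D(\Sigma)\leq\dim\MM(\Sigma)\leq D(\Sigma)+|\mu|,$$
where $|\mu|$ is the multiplicity of the general member.
\end{theorem}
\Dem Let $W=\varphi^*\Theta\cap T$, and let $K_c\subseteq W$ consist of the elements with normal component in $t^cN$. Then
\begin{equation}\label{count}
\dim_\CC\frac{N}{(N\cap\Phi(\Theta))+t^cN}=(n-1)|c|-H(c)+\dim_\CC\frac{K_c}{W\cap t^cT}.
\end{equation}
With (\ref{dimension}), this gives the first inequality.

Now let $c$ be the conductor of $N\cap\Phi(\Theta)$, so that the left side of (\ref{count}) is $\dim\MM(\Sigma)$. By (\ref{normal}), the coefficient $a$ embeds $K_c/(W\cap t^cT)$ in $\Ob/t^c\Ob$. So it suffices to show that $a\in t^{c-\mu}\Ob$ whenever $\Phi(\xi)\in t^cN$.

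The normal components have poles of bounded order. Modulo $t^cN$, the map $\Phi$ factors through a fixed finite dimensional quotient of $\Theta$ and depends holomorphically on a finite jet of $y(t)$. The derivative of $\Phi(\xi)$, as $y(t)$ moves in the direction $\eta\in N$, has the form
$$L(\eta)=J\eta-\frac{a}{m}\,\theta\eta,$$
where $J$ is a matrix of Laurent series that does not depend on $\eta$. By Lemma \ref{variation}, $L(\eta)\in\Phi(\Theta)+t^cN=\Phi(\Theta)$ for all $\eta\in N$.

Take $f\in\varphi^*\mathcal{M}$ of order $\mu$. Since $\Phi(\Theta)$ is an $\OO$-module, it contains
$$fL(\eta)-L(f\eta)=\frac{a}{m}\,\theta(f)\,\eta\qquad\mbox{for all }\eta\in N.$$
Therefore $a\,\theta(f)\in t^c\Ob$. As $\theta(f)$ has order $\mu$, the result follows.
\cqd

Suppose now that $\Sigma$ is defined by prescribing the order $w_{ij}\geq 1$ of $x_j$ on the $i$-th branch. In this case $m_i=\gcd(w_{i1},\ldots,w_{in})$ and $E_i$ is the monomial divisor with weights $w_{ij}/m_i$. Put $\mathbf{w}_j=(w_{1j},\ldots,w_{rj})$, and let $p(c)$ be the number of $\alpha\in\mathbb{N}^n$ such that $\sum_j\alpha_jw_{ij}<c_i$ for some $i$. The function $H$ then depends only on the value semigroup of the general member. For branches, these semigroups are studied in \cite{CLM,CKV}. We include a short proof of the description that we need.

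\begin{proposition}\label{monomial}
For such a class, $H(c)=\sum_{j=1}^n\big(h(c+\mathbf{w}_j)-h(\mathbf{w}_j)\big)$, where
$$h(c)=\min_{0\leq c'\leq c}\{|c-c'|+p(c')\}.$$
\end{proposition}
\Dem Here $T=\bigoplus_jt^{\mathbf{w}_j}\Ob$ and $\varphi^*\Theta=(\varphi^*\mathcal{M})^n$. So we must prove that the rank $\rho(c)$ of $\OO\to\Ob/t^c\Ob$ equals $h(c)$. For $c'\leq c$ we have $\rho(c)\leq|c-c'|+\rho(c')\leq|c-c'|+p(c')$.

Let $c'$ be the conductor of $I=\varphi^*\OO+t^c\Ob$. Then the first inequality is an equality. If $\varphi^*f\in t^{c'}\Ob$, we apply Lemma \ref{variation} to the variation $\eta\,\varphi^*x_j$ of the $j$-th coordinate. It gives $\eta\,\varphi^*(x_j\partial_{x_j}f)\in I$ for all $\eta\in\Ob$, whence $\varphi^*(x_j\partial_{x_j}f)\in t^{c'}\Ob$. Thus the kernel of $\OO\to\Ob/t^{c'}\Ob$ is stable under every $x_j\partial_{x_j}$. It is therefore a monomial ideal, and $\rho(c')=p(c')$.
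\cqd

\section{Initial forms and generic ranks}

From now on we fix one divisor $E$ over the origin, with function field $F$. Choose complex numbers $\omega_1=1,\omega_2,\ldots,\omega_{n-1}$ that are linearly independent over $\mathbb{Q}$. We replace the local coordinates $y$ by
$$\psi=\log y_1,\qquad \chi_j=\log y_j-\omega_j\log y_1\quad(2\leq j\leq n-1).$$
The corresponding coordinate fields $\partial_\psi=\sum_j\omega_jy_j\partial_{y_j}$ and $\partial_{\chi_j}=y_j\partial_{y_j}$ are still rational. We now write
$$\xi=az\partial_z+b_1\partial_\psi+\sum_{j\geq 2}b_j\partial_{\chi_j},\qquad b=(b_1,b_\perp),\qquad b_\perp=(b_2,\ldots,b_{n-1}).$$

\begin{definition}
The {\bf level} of $\xi\in\Theta$ is the least order along $E$ of $a,b_1,\ldots,b_{n-1}$. Let $\Theta_{\geq l}$ be the space of fields of level at least $l$. The {\bf initial forms} $(z^{-l}a,z^{-l}b)|_E$ of its elements form a space $V_l\subset F^n$, isomorphic to $\Theta_{\geq l}/\Theta_{\geq l+1}$. An element $(a,b)\in V_l$ is {\bf radial} if $b=0$. We denote by $v_l$ the dimension of $V_l$ and by $e_l$ that of its radial subspace.
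\end{definition}

These numbers depend only on the valuation $\ord_E$. Indeed, $\xi\in\Theta_{\geq l}$ if and only if $\ord_E(\xi f)\geq\ord_E(f)+l$ for all $f$. Its initial form is radial when it acts on initial forms of functions as a multiple of the Euler derivation.

Similarly, let $S_l\subset F$ consist of the restrictions $(z^{-l}f)|_E$, for $f\in\OO$ with $\ord_E(f)\geq l$. We put $s_l=\dim_\CC S_l$.

\begin{lemma}\label{squeeze}
There are subspaces $U_l^-,U_l^+\subset F$, of finite dimensions $u_l^-,u_l^+$, and a real number $\sigma>0$ such that
$$(U_l^-)^n\subseteq V_l\subseteq(U_l^+)^n,\qquad \lim_{l\to\infty}\frac{u_l^{\pm}}{l^{n-1}}=\lim_{l\to\infty}\frac{s_l}{l^{n-1}}=\sigma .$$
Moreover, $V_l=0$ for $l\ll 0$ and $e_l=0$ for $l<0$.
\end{lemma}
\Dem The frames $(z\partial_z,\partial_\psi,\partial_\chi)$ and $(\partial_{x_1},\ldots,\partial_{x_n})$ differ by an invertible matrix of rational functions. So there is a nonzero polynomial $q$ with two properties: $qa,qb_j\in\OO$ for every $\xi\in\Theta$, and $qz\partial_z,q\partial_\psi,q\partial_{\chi_j}\in\Theta$. Let $l_0=\ord_E(q)$, and let $\bar q\in S_{l_0}$ be the initial form of $q$. The inclusions hold with $U_l^-=\bar qS_{l-l_0}$ and $U_l^+=\bar q^{-1}S_{l+l_0}$. In particular, $V_l=0$ for $l<-l_0$.

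The spaces $S_l$ form a graded linear series of the line bundle $\OO_X(-E)|_E$ on the projective variety $E$. Every rational function on $X$ is a quotient of polynomials in $x$. Hence $S_l\neq 0$ for all large $l$, and quotients of elements of equal degree generate $F$. It follows that $S_l$ maps $E$ birationally onto its image for all large $l$. For such a series, $s_l/l^{\dim E}$ has a finite positive limit (see \cite{LM}, Lemma 2.6 and Theorem 2.13).

Finally, suppose that $\xi$ has level $l$ and radial initial form. Take $f\in\mathcal{M}$ of least order along $E$. Then $\ord_E(\xi f)=\ord_E(f)+l$. Since $\xi f\in\mathcal{M}$, we get $l\geq 0$.
\cqd

We shrink $E^\circ$ so that $z^{-l_0}q$ is a unit along it. The coefficients of every field in $\Theta_{\geq l}$ are then $z^l$ times functions holomorphic near $E^\circ$.

Given $P_1,\ldots,P_r\in E^\circ$, consider in $E$ the trajectories $\psi=\psi(P_i)+t_i$, $\chi=\chi(P_i)$ of $\partial_\psi$. In the next two lemmas, $U\subset F$ is a subspace of finite dimension $u$, and its elements are mapped to $\Ob$ by restriction to these trajectories. The first lemma is the usual Wronskian argument for curvilinear schemes (compare \cite{CM}).

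\begin{lemma}\label{wronskian}
For $c\in\mathbb{N}^r$ and general $P_1,\ldots,P_r$, the map $U\to\Ob/t^c\Ob$ has rank $\min\{u,|c|\}$.
\end{lemma}
\Dem The monomials in $y$ are eigenvectors of $\partial_\psi$ with distinct eigenvalues. If a reduced fraction in $\CC(y)$ is killed by $\partial_\psi$, its numerator and denominator are eigenvectors with the same eigenvalue, so the fraction lies in $\CC$. As $F$ is algebraic over $\CC(y)$, the field of constants of $\partial_\psi$ in $F$ is also $\CC$.

Consequently the Wronskian of a basis of $U$ is nonzero, which is the statement for $r=1$. For the general case choose $P_1,P_2,\ldots$ successively. At each step apply the case $r=1$ to the subspace cut out by the previous conditions.
\cqd

\begin{lemma}\label{pade}
Let $p\geq 2$ be an integer and $\gamma\in\CC^*$. For general $P_1,\ldots,P_r$ and general $g\in\gamma t+t^2\Ob$, the map
$$U^2\longrightarrow\Ob/t^p\Ob,\qquad(a,b)\longmapsto b-ag,$$
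has rank $\min\{2u,rp\}$.
\end{lemma}
\Dem Choose $c\in\mathbb{N}^r$ with $1\leq c_i\leq p-1$ and $|c|=\lfloor rp/2\rfloor$. For $\kappa\in\CC^*$ take $g=\gamma t/(1+\kappa^2t^c)$. After rescaling $a$ and multiplying by a unit, the map becomes $(1+\kappa^2t^c)b-\kappa ta$.

Let $a_j,b_j$ denote the Taylor coefficients on the $i$-th branch. The coefficient of $t_i^0$ in the image is $b_0$. Modulo $b_0$, the coefficient of $t_i^j$ is
$$b_j-\kappa a_{j-1}\quad(1\leq j\leq c_i),\qquad b_j-\kappa a_{j-1}+\kappa^2b_{j-c_i}\quad(c_i<j<p).$$
Divide these linear forms by $-\kappa$ and $\kappa^2$ respectively, and let $\kappa\to\infty$. The limit map is $(a,b)\mapsto(a\bmod t^c,\ b\bmod t^{p-c})$. By Lemma \ref{wronskian}, its rank is
$$\min\{u,\lfloor rp/2\rfloor\}+\min\{u,\lceil rp/2\rceil\}=\min\{2u,rp\}.$$
We conclude by semicontinuity.
\cqd

By the \textit{corank} of a linear map we mean the dimension of its cokernel.

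\begin{lemma}\label{slope}
Let $R=\Ob/t^p\Ob$ and $k\geq 1$. Let $A:W\to W'$, $B:W\to R$ and $Q:W\to R^k$ be linear maps of finite dimensional spaces. For general $\eta\in R^k$ consider
$$\Xi=(A,\ Q-B\eta):W\longrightarrow W'\oplus R^k.$$
Let $c\in\mathbb{N}^r$ be the least vector such that the image of $\Xi$ contains $0\oplus t^cR^k$. Then the corank of $\Xi$ is
$$\dim W'+k|c|-\dim W+\dim K,$$
where $K=\{w\in W;\ A(w)=0,\ B(w)\in t^cR,\ Q(w)\in t^cR^k\}$.
\end{lemma}
\Dem Reducing the second component modulo $t^c$ does not change the corank. Let $w$ be in the kernel of the reduced map. By Lemma \ref{variation}, applied to variations of $\eta$, the image of $\Xi$ contains $0\oplus B(w)R^k$. Hence $B(w)\in t^cR$, and the kernel of the reduced map is $K$.
\cqd

\section{The dimension formula}

In this section $\Sigma=\Sigma(E;r,m)$ and $M=rm$. We put
$$d_l=(n-1)M-v_l,\qquad f_l=(e_l-M+r)_+,\qquad \Delta(k)=\sum_{l=0}^{k-1}d_l+f_{k-1}.$$
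Notice that $\Delta(0)=0$, by Lemma \ref{squeeze}.

For $m=1$ we keep the parameter $z=t$, and the normal component is $b-a\,\theta(\psi,\chi)$. For $m\geq 2$ we parameterize a general branch by $\psi=\psi(P_i)+t_i$, where $P_i$ is the point at which its arc meets $E$. The series $\chi(t)$, and the series $z(t)$ of order $m$, are then free. We identify $T/\Ob\,\theta\varphi$ with $N$ by means of
\begin{equation}\label{gauge}
\Phi(\xi)=(b_1-ag,\ b_\perp-b_1\dot\chi),\qquad g=z/\dot z,
\end{equation}
where the dot denotes $d/dt$. Every $g\in t/m+t^2\Ob$ occurs in this way. The change of identification affects neither (\ref{dimension}) nor any of the ranks below.

If $\xi$ has level $l$, then $z^{-l}\Phi(\xi)$ modulo $t^m$ depends only on its initial form. This defines the \textit{level maps}
$$\Phi_{[l]}:V_l\longrightarrow N/t^mN .$$

\begin{lemma}\label{lower}
Suppose that $M$ is large, or that $\Theta=\Theta_{\geq 0}$. Then, for general $\varphi$,
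$$\dim\MM(\Sigma)=\dim_\CC N/\Phi(\Theta_{\geq 0})\geq\Delta(k)\qquad\mbox{for all }k\geq 0.$$
\end{lemma}
\Dem There are finitely many negative levels. We claim that their level maps are injective for large $M$. For $m=1$ the level map evaluates $b$ at the points $P_i$, so the claim follows from $e_l=0$ and Lemma \ref{wronskian}. For $m\geq 2$ we specialize to $\dot\chi=0$ in (\ref{gauge}) and apply Lemmas \ref{wronskian} and \ref{pade} to $U_l^+$. Thus the normal component of a field of negative level has a pole, and the equality follows from (\ref{dimension}).

Let $k\geq 1$. The fields in $\Theta_{\geq k}$ are mapped into $t^{mk}N$. By (\ref{normal}), so is every field of level $k-1$ whose initial form $(a,0)$ is radial and satisfies $a(y(t))\in t^{m-1}\Ob$. This imposes at most $M-r$ conditions on $a$. Hence the rank of $\Theta_{\geq 0}\to N/t^{mk}N$ is at most $\sum_{l=0}^{k-1}v_l-f_{k-1}$, which gives the inequality.
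\cqd

For the opposite inequality it suffices to bound, for all large $L$, the generic corank of
$$\Theta_{\geq 0}/\Theta_{\geq L}\longrightarrow N/t^{mL}N.$$
We may specialize the curve, rescale rows and columns of the matrix and pass to limits, since none of these operations lowers the corank.

Lift bases of $V_0,\ldots,V_{L-1}$ to $\Theta$. Replace $z(t)$ by $\tau z(t)$, divide the columns of level $l$ by $\tau^l$ and let $\tau\to 0$. In this way, each field is replaced by $z^l$ times its initial form. We call the result the \textit{graded map}.

We will apply Lemma \ref{slope} to further limits of the graded map. Their entries are regular functions on the $r$-th power of an irreducible variety, which parameterizes the point and the Taylor coefficients of one branch. The vector $c$ of that lemma is constant on a dense open set, and permuting the branches permutes its entries. So all its entries are equal, and we regard $c$ as an integer.

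Let us fix the numerical setting. Put $\varepsilon=1/(8n^2)$ and $\lambda_l=\sigma l^{n-1}/M$. We call a level $l\geq 0$ \textit{low} if $\lambda_l\leq 1-\frac{1}{2n}$, and \textit{high} otherwise. The low levels form an initial segment, and we take $L$ greater than the first high level. By Lemma \ref{squeeze}, for large $M$ we have $|u_l^\pm-\lambda_lM|\leq\varepsilon M\max\{1,\lambda_l\}$ for all $l\geq 0$. Consequently, for large $M$,
\begin{equation}\label{low}
|u_l^\pm-\lambda_lM|\leq\varepsilon M\quad\mbox{and}\quad u_l^+\leq\Big(1-\frac{1}{2n}+\varepsilon\Big)M<M\qquad\mbox{if $l$ is low,}
\end{equation}
\begin{equation}\label{high}
(n-1)(M-u_l^-)_+\leq\frac{M}{2}\leq\min\{u_l^-,u_{l-1}^-\}\qquad\mbox{if $l$ is high.}
\end{equation}
The bound on $u_{l-1}^-$ uses that the first high level tends to infinity with $M$.

\begin{proposition}\label{transversal}
If $m=1$ and $M$ is large, then $\dim\MM(\Sigma)\leq\max_k\Delta(k)$.
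\end{proposition}
\Dem Choose the basis of each $V_l$ so that it contains a basis of the radial subspace. Take the arcs $z=t$, $(\psi,\chi)=(\psi,\chi)(P_i)+\tau\zeta(t)$, with $\zeta\in t\Ob^{n-1}$. Divide the radial columns of the graded map by $\tau$ and let $\tau\to 0$. A radial column of level $l$ tends to $-t^{l+1}a(P)\dot\zeta$. Any other column of level $l$ tends to $t^lb(P)$. Here $P$ indicates evaluation at $P_1,\ldots,P_r$.

Let $\beta_l$ be the rank of $(a,b)\mapsto b(P)$ on $V_l$. Let $\alpha_l$ be the rank of $a\mapsto a(P)$ on the radial subspace, with $\alpha_{-1}=0$. Lemma \ref{slope}, with $W'=0$ and $\eta=\dot\zeta$, provides an integer $c\geq 0$ such that
\begin{equation}\label{one}
\dim\MM(\Sigma)\leq\sum_{l=0}^{c-1}\big((n-1)M-\beta_l-\alpha_{l-1}\big).
\end{equation}

By Lemmas \ref{squeeze} and \ref{wronskian}, we have $\beta_l\geq(n-1)\min\{u_l^-,M\}$ and, for $l\geq 1$, $\alpha_{l-1}\geq\min\{u_{l-1}^-,M\}$. So the terms of high level are at most zero, by (\ref{high}). At a low level, (\ref{low}) gives $\beta_l=v_l-e_l$ and $\alpha_{l-1}=e_{l-1}$. The low terms therefore add up to $\Delta(k)$, where $k$ is their number.
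\cqd

For $m\geq 2$ there may be too few points $P_i$ to separate the initial forms. We therefore degenerate the arcs to the trajectories of $\partial_\psi$, along which Lemma \ref{wronskian} is available.

\begin{proposition}\label{tangent}
If $n\geq 3$, $m\geq 2$ and $M$ is large, then $\dim\MM(\Sigma)\leq\max_k\Delta(k)$.
\end{proposition}
\Dem We proceed in three steps. Notice that $M-r\geq M/2$.

\medskip
{\bf Step 1: the limit map.} Let $V_l^\parallel\subseteq V_l$ be the kernel of the projection $(a,b)\mapsto b_\perp$, and let $V_l^\perp$ be its image. The space $V_l^0=V_l^\parallel\oplus V_l^\perp\subset F^n$ has the same dimension and the same radial subspace as $V_l$. It also lies between $(U_l^-)^n$ and $(U_l^+)^n$.

Choose the basis of $V_l$ so that it contains a basis of $V_l^\parallel$. In the graded map take $\chi=\chi(P_i)+\tau\zeta(t)$, with $\zeta\in t\Ob^{n-2}$. Divide the last $n-2$ components of (\ref{gauge}) by $\tau$, multiply the columns outside $V_l^\parallel$ by $\tau$, and let $\tau\to 0$. The limit is the map
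$$(b_1-ag,\ b_\perp-b_1\dot\zeta)\qquad\mbox{on}\qquad W=\bigoplus_{l=0}^{L-1}z^lV_l^0 .$$
All elements of $F$ are now evaluated on the trajectories of $\partial_\psi$, so their values do not depend on $\zeta$.

We apply Lemma \ref{slope} with $A=b_1-ag$, $B=b_1$, $Q=b_\perp$ and $\eta=\dot\zeta$. It gives an integer $c$ with $0\leq c\leq mL$, and the space $K$ is defined by $b_1\equiv ag$ modulo $t^{mL}$ and $b\equiv 0$ modulo $t^c$. These conditions imply $a\equiv 0$ modulo $t^{c-1}$ when $c\geq 1$.

Put $p_l=\min\{m,(c-ml)_+\}$. If the lowest component of an element of $K$ is $(a,b)\in V_l^0$, then
\begin{equation}\label{conditions}
b_1-ag\in t^m\Ob,\qquad b\in t^{p_l}\Ob^{n-1},\qquad\mbox{and}\quad a\in t^m\Ob\ \mbox{ if }c>m(l+1).
\end{equation}
Let $\rho_l$ be the rank of the conditions (\ref{conditions}) on $V_l^0$. Then $\dim K\leq\sum_l(v_l-\rho_l)$. As $c=\sum_lp_l$, we obtain
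$$\dim\MM(\Sigma)\leq\sum_{l=0}^{L-1}\kappa_l,\qquad\mbox{where}\qquad\kappa_l=M+(n-2)rp_l-\rho_l .$$

\medskip
{\bf Step 2: the contribution of each level.} We claim that:
\begin{enumerate}
\item[(i)] if $rp_l\leq u_l^-$, then $\kappa_l\leq(M-2u_l^-)_+$;
\item[(ii)] if $l$ is high, then $\kappa_l\leq 0$;
\item[(iii)] if $l$ is low and $c>m(l+1)$, then $\kappa_l=d_l$;
\item[(iv)] if $l$ is low and $rp_l>u_l^-$, then $\kappa_l\leq d_l+f_l$.
\end{enumerate}

For (i), restrict (\ref{conditions}) to $(U_l^-)^n$. Lemmas \ref{wronskian} and \ref{pade} give $\rho_l\geq(n-2)rp_l+\min\{2u_l^-,M\}$.

For (ii), we may assume $rp_l>u_l^-$, by (i) and (\ref{high}). On $(U_l^-)^n$ the conditions force $b=0$, and then $a\in t^{m-1}\Ob$. So $\rho_l\geq(n-1)u_l^-+\min\{u_l^-,M-r\}$. By (\ref{high}), $\kappa_l\leq(n-1)(M-u_l^-)-M/2\leq 0$.

In (iii), all the components of $(a,b)$ vanish modulo $t^m$. Since $u_l^+<M$, Lemma \ref{wronskian} gives $\rho_l=v_l$.

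In (iv), the components $b$ of the solutions of (\ref{conditions}) span a space of dimension at most $(n-1)(u_l^+-rp_l)_+$. The solutions with $b=0$ are radial and satisfy $a\in t^{m-1}\Ob$, so they form a space of dimension at most $f_l$. Both bounds come from Lemma \ref{wronskian}. Thus
$$\kappa_l\leq d_l+f_l+(n-1)(u_l^+-rp_l)_+-(n-2)(M-rp_l).$$
This proves (iv) when $rp_l\geq u_l^+$. If $u_l^-<rp_l<u_l^+$, then (\ref{low}) and $n\geq 3$ give
$$(n-1)(u_l^+-rp_l)\leq 2(n-1)\varepsilon M\leq(n-2)\Big(\frac{1}{2n}-\varepsilon\Big)M\leq(n-2)(M-rp_l),$$
and (iv) follows again.

\medskip
{\bf Step 3: the sum.} Let $k$ be the first level that is high or satisfies $rp_k\leq u_k^-$. If $k\geq 1$, then $p_{k-1}>0$, that is, $c>m(k-1)$. So (iii) applies to $l\leq k-2$ and (iv) applies to $l=k-1$.

If $k$ is high, then (ii) applies to all $l\geq k$. If $k$ is low, then $p_k<m$, so $p_l=0$ for $l>k$ and (i) applies to all $l\geq k$. In both cases
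\begin{equation}\label{sum}
\dim\MM(\Sigma)\leq\Delta(k)+\sum_{l\geq k}(M-2u_l^-)_+ .
\end{equation}

Let $k_1$ be the first level with $\lambda_{k_1}\geq\frac12+\varepsilon$. The terms with $l\geq k_1$ in (\ref{sum}) vanish, so we are done if $k\geq k_1$. Suppose that $k<k_1$. Every level $l<k_1$ is low, and (\ref{low}) gives
$$d_l-(M-2u_l^-)_+\geq\big((n-2)(1-\lambda_l)-(n+2)\varepsilon\big)M\geq\Big(\frac12-(n+3)\varepsilon\Big)M\geq 2\varepsilon M .$$
On the other hand $f_{k-1}\leq 2\varepsilon M$. This is clear for $k=0$, and for $k\geq 1$ it follows from $f_{k-1}\leq(u_{k-1}^+-M/2)_+$. Hence the right side of (\ref{sum}) is at most $\sum_{l=0}^{k_1-1}d_l\leq\Delta(k_1)$.
\cqd

In Lemma \ref{lower} and in Propositions \ref{transversal} and \ref{tangent}, the required size of $M$ depends only on $E$. Together they prove our main result.

\begin{theorem}({\sc dimension formula})\label{main}
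Let $E$ be a divisor over the origin of $\CC^n$, $n\geq 3$. There is an integer $M_0$ such that, for all $r,m\geq 1$ with $rm\geq M_0$,
$$\dim\MM(\Sigma(E;r,m))=\max_{k\geq 0}\left\{(n-1)rmk-\sum_{l=0}^{k-1}v_l+\big(e_{k-1}-r(m-1)\big)_+\right\}.$$
\end{theorem}

Let $\delta(\Sigma)=\dim_\CC\Ob/\varphi^*\OO$ be the delta invariant of a general member of $\Sigma$.

\begin{corollary}\label{ratio}
For every divisor $E$ over the origin of $\CC^n$, $n\geq 3$,
$$\lim_{rm\to\infty}\frac{\dim\MM(\Sigma(E;r,m))}{\delta(\Sigma(E;r,m))}=(n-1)\left(\frac{n-1}{n}\right)^{\frac{1}{n-1}}.$$
\end{corollary}
\Dem Filter $\OO$ by $\ord_E$ and $\Ob$ by the powers of $t^m$. By Lemma \ref{wronskian}, the graded maps $S_l\to\Ob/t^m\Ob$ have maximal rank for general $\varphi$. Hence
$$\max_k\sum_{l=0}^{k-1}(M-s_l)\leq\delta(\Sigma)\leq\sum_{l\geq 0}(M-s_l)_+ .$$
As $s_l\sim\sigma l^{n-1}$, both bounds are asymptotic to $\frac{n-1}{n}M(M/\sigma)^{1/(n-1)}$.

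Since $f_l\leq v_l$, the number $\max_k\Delta(k)$ differs from $\max_k\sum_{l=0}^{k-1}d_l$ by at most $(n-1)M$. As $v_l\sim n\sigma l^{n-1}$, it is asymptotic to the previous expression with $(n-1)M$ and $n\sigma$ in place of $M$ and $\sigma$. Dividing, we get the result.
\cqd

\section{Particular cases}

\subsection{Branches with prescribed orders}

Let $w_1,\ldots,w_n$ be positive integers with greatest common divisor $1$, and let $E$ be the corresponding monomial divisor. A branch has type $(E,m)$ when its coordinates have orders $mw_1,\ldots,mw_n$. Here $s_l$ is the number of monomials of weighted degree $l$.

For $l\geq 0$ the space $V_l$ consists of the weighted homogeneous fields of degree $l$. The radial ones are the polynomial multiples of $\sum w_jx_j\partial_{x_j}$. Thus $v_l=\sum_js_{l+w_j}$ and $e_l=s_l$, and Theorem \ref{main} reads as follows.

\begin{corollary}\label{weights}
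Let $n\geq 3$. For all but finitely many pairs $(r,m)$, the number of moduli of curves with $r$ branches, each having coordinates of orders $mw_1,\ldots,mw_n$, is
$$\max_{k\geq 0}\left\{(n-1)rmk-\sum_{l=0}^{k-1}\sum_{j=1}^ns_{l+w_j}+\big(s_{k-1}-r(m-1)\big)_+\right\}.$$
In particular, for all but finitely many $(r,m)$, the general curve in $(\CC^n,0)$ with $r$ branches of multiplicity $m$ has
$$\max_{k\geq 0}\left\{(n-1)rmk-n\binom{n+k}{n}+n+\left(\binom{n+k-2}{n-1}-r(m-1)\right)_+\right\}$$
moduli.
\end{corollary}

\begin{remark}
For $n=2$ these expressions agree with the known values. The second one gives $\max_kk(m-k-3)=\lfloor(m-3)^2/4\rfloor$ for $r=1$ and $m\geq 3$, as in \cite{Zariski}. It gives $\max_kk(r-k-2)=\lfloor(r-2)^2/4\rfloor$ for $m=1$, as in \cite{Granger}. For weights $(2,3)$, $m=1$ and $r=2,3,4,5$, the first one gives $1,4,11,20$, as does the last corollary of \cite{HR}.
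\end{remark}

In the next two subsections all the weights are $1$. Then $\Theta=\Theta_{\geq 0}$, so Lemma \ref{lower} holds for every $M$. Moreover, $s_l=\binom{n+l-1}{n-1}$ and $v_l=ns_{l+1}$.

\subsection{Singular ordinary point}

We use the following theorem of Lauze \cite{Lauze}. For every integer $l$ and every general finite set $Z\subset\mathbb{P}^{n-1}$, the restriction map $H^0(T_{\mathbb{P}^{n-1}}(l))\to H^0(T_{\mathbb{P}^{n-1}}(l)|_Z)$ is injective or surjective.

\begin{theorem}\label{ordinary}
For all $n\geq 2$ and $r\geq 1$, the number of moduli of a union of $r$ general smooth branches in $(\CC^n,0)$ is
$$\max_{k\geq 0}\left\{(n-1)rk-n\binom{n+k}{n}+n+\binom{n+k-2}{n-1}\right\}.$$
\end{theorem}
\Dem The expression in braces is $\Delta(k)$, so only the upper bound is needed. Inequality (\ref{one}) holds here for every $r$.

By the Euler sequence, the quotient of $V_l$ by its radial subspace is $H^0(T_{\mathbb{P}^{n-1}}(l))$. Its dimension $v_l-s_l$ increases with $l$, and Lauze's theorem gives $\beta_l=\min\{v_l-s_l,(n-1)r\}$.

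The terms of (\ref{one}) with $v_l-s_l>(n-1)r$ are therefore at most zero. For the remaining terms $(n-1)s_l\leq v_l-s_l\leq(n-1)r$, so $s_{l-1}\leq r$ and $\alpha_{l-1}=s_{l-1}$. They add up to $\Delta(k)$, where $k$ is their number.
\cqd

For example, $4,5,\ldots,10$ general smooth branches in $\CC^3$ have $0,2,4,6,8,12,16$ moduli, respectively.

\subsection{Branches of given multiplicity in $\CC^3$}

\begin{theorem}\label{space}
For every $m\geq 1$, the number of moduli of the general branch of multiplicity $m$ in $(\CC^3,0)$ is
$$\sum_{k\geq 1}\left(2m-3\binom{k+2}{2}\right)_+ .$$
\end{theorem}
\Dem The case $m=1$ is clear, so let $m\geq 2$. The sum is $\sum_{l\geq 0}(d_l)_+$. As $d_l$ decreases, this is a lower bound by Lemma \ref{lower}.

The matrix of $\Phi$ is block triangular, with the level maps as diagonal blocks. So it suffices to prove that each $\Phi_{[l]}:V_l\to R^2$, where $R=\CC[t]/\langle t^m\rangle$, has maximal rank for some branch. Put $s=s_{l+1}$. If $m\leq s$, then $\Phi_{[l]}$ is surjective by Lemma \ref{wronskian}. We assume from now on that $m>s$.

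\medskip
{\bf Case $l=0$.} Here $m\geq 4$. Take the branch $(x_1,x_2,x_3)=(t^m+t^{m+3},t^{m+1},t^{m+2})$, which belongs to $\Sigma$ after a linear change of coordinates. The kernel of $\Phi_{[0]}$ is isomorphic to the space of $a=\sum a_jt^j\in R$ such that every $a\,\theta x_j$ is a linear combination of $x_1,x_2,x_3$ modulo $t^{2m}$. A nonzero linear combination has order at most $m+2$.

The condition for $x_3$ gives $a\equiv a_0$ modulo $t^{m-2}$. The condition for $x_2$ then gives $a\equiv a_0$ modulo $t^{m-1}$. Finally, the condition for $x_1$ gives
$$3a_0t^{m+3}+ma_{m-1}t^{2m-1}=0 .$$
Thus the rank is $8$ for $m=4$ and $9$ for $m\geq 5$, as required.

\medskip
For $l\geq 1$ we use the coordinates $(x_1,x_2,x_3)=(z,zy_1,zy_2)$ and write $\omega=\omega_2$. For a homogeneous field $\sum\xi_j\partial_{x_j}$ we have
$$a=\frac{\xi_1}{x_1},\qquad b_1=\frac{\xi_2}{x_2}-\frac{\xi_1}{x_1},\qquad b_\perp=(\omega-1)\frac{\xi_1}{x_1}-\omega\frac{\xi_2}{x_2}+\frac{\xi_3}{x_3}.$$
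If $b_\perp=0$, then $x_j$ divides $\xi_j$ for each $j$. So $V_l^\parallel=S_l\oplus S_l$, and $V_l^\perp\subset F$ has dimension $u=v_l-2s_l\geq s_l$.

\medskip
{\bf Case $l\geq 1$ and $u\leq m$.} Apply to $\Phi_{[l]}$ the degeneration of Step 1 in Proposition \ref{tangent}. By Lemma \ref{slope}, the corank is at most $m+c-\rho$ for some $c$ with $0\leq c\leq m$. Here $\rho$ is the rank on $V_l^\parallel\oplus V_l^\perp$ of the conditions $b_1-ag\in t^m\Ob$ and $b_1,b_\perp\in t^c\Ob$.

If $c\leq u$, then $\rho\geq c+\min\{2s_l,m\}$ by Lemmas \ref{wronskian} and \ref{pade}. The corank is then at most $(m-2s_l)_+\leq(2m-v_l)_+$. If $c>u$, the conditions force $b=0$, and then $a=0$ because $s_l\leq m-1$. The corank is then at most $2m-v_l$. In both cases the rank is maximal.

\medskip
{\bf Case $l\geq 1$ and $u>m$.} Take $\chi$ constant and $g$ general. By Lemma \ref{wronskian}, $b_\perp:V_l\to R$ is surjective. Its kernel $W$ contains $S_l\oplus S_l$ and does not depend on $g$. We must show that $b_1-ag:W\to R$ has maximal rank.

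Suppose that it is not surjective, and let $c$, with $1\leq c\leq m$, be the least integer such that its image contains $t^cR$. The map is not surjective modulo $t^c$. So $c\geq 2$, and Lemma \ref{pade} gives $c>2s_l\geq s$, where the last inequality uses $l\geq 1$.

Let $\xi\in W$ be a nonzero element with $b_1-ag\in t^c\Ob$. Lemma \ref{variation}, applied to the variations of $g$ in $t^2\Ob$, gives $a\in t^{c-2}\Ob$. Hence $b_1,b_\perp\in t^{c-1}\Ob$, and the three forms $\xi_j$ vanish to order at least $c-2\geq s-1$ on the trajectory. By Lemma \ref{wronskian}, they are scalar multiples of one form, whose order is exactly $s-1$. In particular, $c=s+1$.

On the trajectory, $y_1$ and $y_2$ are constant multiples of $e^t$ and $e^{\omega t}$. Therefore the initial forms of the $\xi_j/x_j$ restrict to
$$\gamma_1G,\qquad\gamma_2e^{-t}G,\qquad\gamma_3e^{-\omega t}G,$$
where $G$ is a series of order $s-1$ and the constants $\gamma_j$ are not all zero. Since $b_1,b_\perp\in t^s\Ob$, we get $\gamma_1=\gamma_2=\gamma_3$. But then
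$$b_1-ag=\gamma_1G\,(e^{-t}-1-g)$$
has order $s<c$, because $g\equiv t/m$ modulo $t^2$. This contradiction shows that the map is injective.
\cqd

For $m=4,5,\ldots,10$ the theorem gives $0,1,3,5,7,9,13$ moduli, respectively.

\end{document}
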